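\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand\al{\alpha}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\ep{\epsilon}
\newcommand\dd{\partial}
\newcommand\FF{\mathbb F}
\newcommand\QQ{\mathbb Q}
\newcommand\ZZ{\mathbb Z}
\newcommand\bl{{\boldsymbol\lambda}}
\newcommand\fa{\mathfrak a}
\newcommand\no[1]{{:}\,#1\,{:}}
\newcommand\tr{\operatorname{tr}}

\begin{document}
\title{Sekiguchi--Debiard operators at finite depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the Nazarov--Sklyanin formula for the Sekiguchi--Debiard operators at infinity to the quantum intermediate long wave model, at any depth and with any number of bosonic fields. The commuting Hamiltonians of all orders are given by one closed generating function, obtained from the original symbol by changing the ordering rule. We find its eigenvalues by means of a bilinear identity. They are expressed through solutions of Bethe equations, and every admissible solution occurs exactly once. The argument gives the spectra of the transfer matrices on all tensor products of Fock spaces of three colours, including the case where the spectrum was conjectured by Proch\'azka and Watanabe.
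\end{abstract}

\section{Introduction}

\subsection{Intermediate long wave model}

The periodic intermediate long wave (ILW) equation is quantized on the ring $\La$ of polynomials in $p_1,p_2,\ldots$. The modes of the field act by $a_{-n}=p_n$ and $a_n=\al\,n\,\dd/\dd p_n$ for $n\ge1$, and the Hamiltonian is \cite{L,OP}
\begin{equation}\label{H1}
H=\sum_{m,n\ge1}(a_{-m}a_{-n}a_{m+n}+a_{-m-n}a_ma_n)
+(\al-1)\sum_{n\ge1}n\,\frac{1+q^n}{1-q^n}\,a_{-n}a_n .
\end{equation}
The parameter $q$ records the depth of the fluid. At infinite depth, where $q=0$, we have the Benjamin--Ono model, or the Calogero--Sutherland model with infinitely many particles. Its eigenvectors are the Jack symmetric functions. For that case Nazarov and Sklyanin \cite{NS} found the whole commuting hierarchy:
\begin{equation}\label{NSop}
A^{(k)}=(-1)^k\sum_{\ell(\la)=k}d_\la\,m_\la\,m_\la^* .
\end{equation}
Here $m_\la$ is the monomial symmetric function, $m_\la^*$ is obtained from it by replacing each $p_n$ with $a_n$, and $d_\la$ is the product of the factorials of the multiplicities in $\la$.

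Our aim is to remove the restriction $q=0$, both from this formula and from the formula for the eigenvalues. The operators which replace \eqref{NSop} turn out to be
\begin{equation}\label{rankone}
A^{(k)}=(-1)^k\sum_{\ell(\la)=k}d_\la
\sum_{\mu\sqcup\rho\,=\,\nu\sqcup\pi\,=\,\la}
\langle m_\rho,m_\pi\rangle_q\ m_\mu\,m_\nu^* .
\end{equation}
The sign $\sqcup$ denotes the union of parts, and in the usual notation for power sums
$$
\langle p_\rho,p_\pi\rangle_q=\delta_{\rho\pi}\,z_\rho
\prod_{i=1}^{\ell(\rho)}\frac{(1-\al)\,q^{\rho_i}}{1-q^{\rho_i}} .
$$

\subsection{Several fields}

We work with any number $r$ of fields. The space of states is then $\La^{\otimes r}$. Writing $a_n^s$ for the modes acting on the factor number $s$, the Hamiltonian is \cite{L,MO}
\begin{align}
H={}&\sum_s\Bigl(\,\sum_{m,n\ge1}(a^s_{-m}a^s_{-n}a^s_{m+n}+a^s_{-m-n}a^s_ma^s_n)
+\sum_{n\ge1}\bigl(2w_s+(\al-1)n\bigr)a^s_{-n}a^s_n\Bigr)\notag\\
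&+2(\al-1)\sum_{n\ge1}n\,\Bigl(\,\sum_{s<t}a^s_{-n}a^t_n
+\frac{q^n}{1-q^n}\sum_{s,t}a^s_{-n}a^t_n\Bigr),\label{Hr}
\end{align}
with parameters $w_1,\ldots,w_r$. Up to normalization, $H$ is the operator of quantum multiplication by a divisor on the Hilbert scheme of the plane if $r=1$ \cite{OP}, and on the moduli space of rank $r$ instantons in general \cite{MO}. The quantum cohomology ring is its commutant. Theorem~\ref{T1} gives explicit generators of this commutant for every $r$, together with their eigenvalues.

\subsection{Transfer matrices}

The theorem of \cite{NS} has been extended to Macdonald functions \cite{NSM} and to interpolation Macdonald functions \cite{C}. Both extensions stay at infinite depth. For $q\ne0$, commuting Hamiltonians exist as traces of the $R$-matrices of Maulik and Okounkov \cite{MO}. Proch\'azka and Watanabe \cite{PW} computed the first five of them and conjectured the spectrum of the whole family. For one field, a recursive construction by power series in the depth is given in \cite{BR}.

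The Bethe equations for the model were proposed in \cite{L}; see also \cite{AO,LV}. In the difference analogue of the model, integral formulas for the Hamiltonians were found in \cite{FHHSY}, and the form of the eigenvalues was established by Feigin, Jimbo, Miwa and Mukhin \cite{FJMM}. The conjecture of \cite{PW} is modelled on their result. The eigenvalues of $H$ for $r=2$ were obtained from it by a limit in \cite{FJM}.

The work closest to our operator formula is that of Proch\'azka \cite{P}. He observed that the symbol of \eqref{NSop} gives the $R$-matrix for two Fock spaces of different colours, and that this $R$-matrix is fermionic. We prove what we need of this and evaluate the trace by Wick's theorem. The main work is then to find the eigenvalues. We derive them from a bilinear identity, which is the Euler characteristic of a complex of Felder type \cite{F} built from a fermionic screening operator \cite{BFM}. The eigenvalues are $qq$-characters in the sense of \cite{N}. Bilinear identities between such characters occur in gauge theory in \cite{GN}.

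Two matters are left open. We do not treat the singular limit $q\to1$, which leads to the quantum KdV hierarchy. Also, when the auxiliary space has the same colour as one of the fields, we determine the spectrum but obtain no formula for the operator as explicit as \eqref{rankone}.

\subsection{Plan of the article}

Section 2 introduces symbols, Jack functions and the Bethe equations. It then states the main result, its corollary for arbitrary complex parameters, and its extension to three colours. At the end of that section the proof is reduced to two propositions, one on operators and one on scalar series. These are proved in Section 3. A reference such as [VI.6.24] is to a formula in Macdonald's book \cite{M}.

\section{Symmetric functions}

\subsection{Monomial functions}

Let $\FF=\QQ(\al,w_1,\ldots,w_r)$ and $\La=\FF[p_1,p_2,\ldots]$, with $\deg p_n=n$. Take a second set of variables $\bar p_n$. A \emph{symbol} is a formal series $f(p,\bar p)$ in which every monomial has equal degrees in $p$ and $\bar p$. Given operators $\varphi_n$, we write $\no{f(\varphi)}$ for the result of substituting $p_n\mapsto\varphi_{-n}$ and $\bar p_n\mapsto\varphi_n$, with positive indices placed on the right.

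Suppose that $\varphi_{-n}=p_n$ and $\varphi_n=\kappa\,n\,\dd/\dd p_n$ with $\kappa\ne0$. Then every degree-preserving operator on $\La$ equals $\no{f(\varphi)}$ for a unique symbol $f$. The coefficients of $f$ are linear in the matrix entries of the operator.

Put $(u)_k=u(u+1)\cdots(u+k-1)$ and
$$
\Phi(u;p,\bar p)=\sum_\la\frac{(-1)^{\ell(\la)}\,d_\la}{(u)_{\ell(\la)}}\ m_\la(p)\,m_\la(\bar p).
$$
This symbol does not depend on $\al$. The theorem of \cite{NS} says that on the Jack function $P_\la$
\begin{equation}\label{NS}
\no{\Phi(u;a)}\,P_\la=\prod_{i\ge1}\frac{u+i-1-\al\la_i}{u+i-1}\ P_\la .
\end{equation}

\subsection{Jack functions}\label{jack}

We call the numbers $1,2,3$ \emph{colours}, and put
$$
h_1=-\al,\quad h_2=1,\quad h_3=\al-1,\qquad
\sigma=-h_1h_2h_3,\qquad \Gamma=\ZZ h_1+\ZZ h_2 .
$$
Thus $h_1+h_2+h_3=0$, and any two of the $h_c$ form a basis of $\Gamma$. For a colour $c$, let $h_c'$ and $h_c''$ be the other two of $h_1,h_2,h_3$, in this order. The \emph{content} of the box $\square=(i,j)$ is
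$$
\gamma_c(\square)=(j-1)\,h_c'+(i-1)\,h_c''.
$$
Let $\La_c$ be the space $\La$ with the modes $a_{-n}=p_n$ and $a_n=(\sigma/h_c)\,n\,\dd/\dd p_n$. The space of the Introduction is $\La_3$. Let $P^c_\la\in\La_c$ be the Jack function with parameter $-h_c'/h_c''$, evaluated at $p_n/h_c''$. Rescaling standard properties of Jack functions gives the following three facts.

First, the operator
\begin{equation}\label{LB}
\frac12\sum_{m,n\ge1}(a_{-m}a_{-n}a_{m+n}+a_{-m-n}a_ma_n)+\frac{h_c}2\sum_{n\ge1}n\,a_{-n}a_n
\end{equation}
acts on $P^c_\la$ by the scalar $(\sigma/h_c)\sum_{\square\in\la}(h_c/2-\gamma_c(\square))$; see \cite{NS} or [Ex.\,VI.4.3].

Second, by the Pieri rule [VI.6.24], $p_1P_\mu^c$ is a combination of the $P_\la^c$ with $\la=\mu\cup\square$, and all the coefficients are non-zero.

Third, let $S_\la[\kappa p]$ be the Schur function evaluated at $\kappa p_n$. By [VI.4.8] and [VI.5.5], for $e\ne c$ the element $S_{(m)}[-p/h_e]$ is proportional to $P^c_\la$, where $\la$ is the row or column with contents $0,h_e,\ldots,(m-1)h_e$.

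\subsection{Bethe equations}

Fix colours $c_1,\ldots,c_r$. For the Hamiltonian \eqref{Hr} they all equal $3$. Put
$$
\omega(u)=\prod_{s=1}^r\frac{u-w_s+h_{c_s}}{u-w_s}.
$$
The \emph{Bethe equations} for $x_1,\ldots,x_N$ are
\begin{equation}\label{BE}
q\,\omega(x_i)\prod_{j\ne i}\ \prod_{c=1}^3\frac{x_i-x_j-h_c}{x_i-x_j+h_c}=1,
\qquad i=1,\ldots,N .
\end{equation}
A solution is \emph{admissible} if the $x_i$ are distinct and no denominator vanishes.

A \emph{multipartition} of $N$ is a tuple $\bl=(\la^1,\ldots,\la^r)$ of partitions with $N$ boxes in all. To a box of $\la^s$ we attach $x^0_\square=w_s-\gamma_{c_s}(\square)$. These $N$ elements of $\FF$ are distinct. Let $Q^0_\bl(u)$ be the monic polynomial having them as roots.

\begin{lemma}\label{roots}
{\rm(i)} For every $\bl$ there is an admissible solution in $\FF[[q]]$ which is congruent to $(x^0_\square)$ modulo $q$.

{\rm(ii)} Every admissible solution, in any field containing $\FF(q)$, is integral over the ring
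$$
\mathcal O=\QQ\bigl[\al,w_1,\ldots,w_r,q,(1-q)^{-1},\ldots,(1-q^N)^{-1}\bigr].
$$
\end{lemma}

\begin{proof}
(i) For a box $(i,j)$ of $\la^s$, let $k_{ij}$ be the number of boxes of $\la^s$ weakly below and weakly to the right of it. Substitute $x_\square=x_\square^0+q^{k_{ij}}\zeta_{ij}$. Outside $\la^s$ put $k_{ij}=0$ and $\zeta_{ij}=1$.

Consider the factors in the equation for $(i,j)$ which vanish at $q=0$. In the denominator they come from the left, upper and lower right neighbours, and from $x_\square-w_s$ if $i=j=1$. In the numerator they come from the right, lower and upper left neighbours.

The factors from the left, upper and upper left neighbours, and $x_\square-w_s$, have leading term $q^{k_{ij}}\zeta_{ij}$. The denominator always contains exactly one more of these than the numerator. Each remaining factor has leading term $-q^k\zeta$, with the $k$ and $\zeta$ of the neighbour. Since $k_{ij}+k_{i+1,j+1}=1+k_{i,j+1}+k_{i+1,j}$, the equation becomes
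$$
C_{ij}\,\frac{\zeta_{i,j+1}\,\zeta_{i+1,j}}{\zeta_{ij}\,\zeta_{i+1,j+1}}+O(q)=1,
\qquad C_{ij}\in\FF^\times .
$$
At $q=0$ this system is triangular. It has a unique solution with all $\zeta_{ij}\ne0$, and its Jacobian there is invertible. Hensel's lemma lifts it to a solution over $\FF[[q]]$, which is admissible because the $\zeta_{ij}$ are non-zero.

(ii) We use an argument from \cite{FJM}. Take a valuation ring containing $\mathcal O$, and let $I$ be the set of $i$ such that $x_i$ lies outside it. Multiply the equations with $i\in I$. The factors with $i,j\in I$ cancel in pairs, and the other fractions are congruent to $1$ modulo the maximal ideal. So $q^{|I|}\equiv1$, and $I$ must be empty.
\end{proof}

Let $Q_\bl(u)$ be the monic polynomial whose roots are the solution constructed in (i). For any monic polynomial $Q$ and any colour $b$ put
\begin{equation}\label{chi}
\begin{gathered}
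\fa(u)=\omega(u)\prod_{c=1}^3\frac{Q(u-h_c)}{Q(u+h_c)},\\
\chi_b(Q;u)=\frac{Q(u+h_b)}{Q(u)}\,\sum_\nu\,q^{|\nu|}\prod_{\square\in\nu}\fa\bigl(u+\gamma_b(\square)\bigr),
\end{gathered}
\end{equation}
where $\nu$ runs over all partitions. The equations \eqref{BE} say that $1+q\,\fa(u)$ vanishes at the roots of $Q$.

\subsection{Main result}

Take variables $p^s_n,\bar p^s_n$ for $s=1,\ldots,r$. Let $\theta_{st}=1$ if $s>t$, and $\theta_{st}=0$ otherwise. Introduce the contraction operator
$$
\mathcal C=\sum_{n\ge1}\ \sum_{s,t=1}^r n\,\Bigl(\frac{q^n}{1-q^n}+\theta_{st}\Bigr)
\frac{\dd^2}{\dd p^s_n\,\dd\bar p^t_n}.
$$
Substituting $p^s_n\mapsto a^s_{-n}$ and $\bar p^s_n\mapsto a^s_n$, define an operator series on $\La_3^{\otimes r}$ by
\begin{equation}\label{A}
A(u)=\no{\ e^{(1-\al)\,\mathcal C}\ \prod_{s=1}^r\Phi(u-w_s;p^s,\bar p^s)\ }.
\end{equation}

This series is well defined. Consider a term acting on vectors of degree $N$, in which the indices $n$ of the contractions with $s\le t$ add up to $j$. It is divisible by $q^j$. Each factor $\Phi$ has equal degrees in $p^s$ and $\bar p^s$, so the indices of the other contractions are at most $N+j$. Hence each power of $q$ receives finitely many terms.

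\begin{theorem}\label{T1}
Let $c_1=\cdots=c_r=3$.

{\rm(i)} The coefficients of the expansion of $A(u)$ in $u^{-1}$ commute with each other and with the Hamiltonian \eqref{Hr}.

{\rm(ii)} The degree $N$ component of $\La^{\otimes r}$ has a basis of joint eigenvectors over $\FF[[q]]$, labelled by the multipartitions $\bl$ of $N$. The eigenvalues of $A(u)$ are pairwise distinct and equal
\begin{equation}\label{eig}
\chi_1(Q_\bl;u)\,\prod_{n\ge1}(1-q^n).
\end{equation}
The eigenvalue of $H$ is $\al\sum_i(2x_i+\al-1)$, where the $x_i$ are the roots of $Q_\bl$.

{\rm(iii)} Every admissible solution of \eqref{BE} in an algebraic closure of $\FF((q))$ consists of the roots of exactly one $Q_\bl$.
\end{theorem}

By (ii), the coefficients of $A(u)$ generate a maximal commutative algebra of operators in each degree. For $r=1$ and $w_1=0$ we have $A(u)=\sum_kA^{(k)}/(u)_k$ with the operators \eqref{rankone}, because the coproduct of $m_\la$ is $\sum_{\mu\sqcup\rho=\la}m_\mu\otimes m_\rho$. If also $q=0$, then \eqref{eig} is the eigenvalue in \eqref{NS}.

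\subsection{Complex parameters}

The description of the spectrum does not require generic parameters.

\begin{corollary}
Let $\al,w_1,\ldots,w_r,q$ be any complex numbers with $|q|<1$. The coefficients of $A(u)$ converge and commute. Their joint eigenvalues in degree $N$, counted with algebraic multiplicities, are given by expanding \eqref{eig} in $u^{-1}$, for certain complex monic polynomials $Q_\bl$ of degree $N$. The roots of these polynomials satisfy \eqref{BE} with the denominators cleared.
\end{corollary}

\begin{proof}
Let $\mathcal H\subset\QQ[[q]]$ be the ring of series convergent for $|q|<1$. The coefficient of $u^{-k}$ in \eqref{A} involves at most $k$ contractions. So the number and size of the terms with a given $j$, as defined after \eqref{A}, grow polynomially in $j$, apart from the factor $q^j$. Therefore its matrix entries lie in $\mathcal H[\al,w]$. The coefficient of $u^{-k}$ in \eqref{eig} is likewise a polynomial over $\mathcal H[\al,w]$ in the coefficients of $Q_\bl$.

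Take a finite linear combination of the coefficients of $A(u)$, with indeterminate weights. By (ii) its characteristic polynomial is a product over $\bl$. It is thus a polynomial over $\mathcal H[\al,w]$ in expressions symmetric in the list $(Q_\bl)$. By (iii) this list is stable under the Galois group of $\FF(q)$. By Lemma~\ref{roots}(ii) those expressions then lie in $\mathcal O\subset\mathcal H[\al,w]$. So the factorization can be evaluated at the given numbers. It remains to extend the evaluation map $\mathcal O\to\mathbb C$ to the integral closure of $\mathcal O$, which defines the complex polynomials $Q_\bl$.
\end{proof}

\subsection{Three colours}

For colours $c,b$, let $f_{cb}(u;p,\bar p)$ be the symbol of the operator on $\La_c$ given by
\begin{equation}\label{f}
\no{f_{cb}(u;a)}\,P^c_\la=\prod_{\square\in\la}\frac{u+\gamma_c(\square)+h_b}{u+\gamma_c(\square)}\ P_\la^c .
\end{equation}
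Its coefficients have poles only in $\Gamma$, and $f_{cb}\to1$ as $u\to\infty$. If $c\ne b$ and $e$ is the third colour, then
\begin{equation}\label{mixed}
f_{cb}(u;p,\bar p)=\Phi(u/h_e;\,p/h_e,\,\bar p/h_e).
\end{equation}
This is a rescaled form of \eqref{NS}. In Subsection \ref{Rm} we deduce it from the case $\al=1$.

Let $V=\La_{c_1}\otimes\cdots\otimes\La_{c_r}$. Take an auxiliary space $W=\La_b$ with modes $\xi_n$. The \emph{transfer matrix} is
$$
T_b(u)=\tr_W\bigl(q^{\deg_W}R_1\cdots R_r\bigr),
\qquad R_s=\no{f_{c_sb}(u-w_s;\,a^s-\xi)} .
$$
When all the colours equal $3$, this is the transfer matrix of \cite{MO,PW}, up to conventions; see Subsection \ref{Rm}.

\begin{theorem}\label{T2}
Let $c_1,\ldots,c_r$ be any colours. The degree $N$ component of $V$ has a basis over $\FF[[q]]$, labelled by the multipartitions of $N$, in which all three transfer matrices are diagonal. The eigenvalue of $T_b(u)$ is $\chi_b(Q_\bl;u)$. Statement {\rm(iii)} of Theorem~\ref{T1} holds for these colours too.
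\end{theorem}

Let us deduce Theorem \ref{T1}. By Taylor's formula, the dependence of $R_s$ on $\xi$ is given by the operator
$$
\exp\Bigl(-\sum_n\xi_{-n}\,\dd/\dd p^s_n\Bigr)\exp\Bigl(-\sum_n\xi_n\,\dd/\dd\bar p^s_n\Bigr)
$$
applied to the symbol. Bringing the product of these exponentials to normal order produces the terms with $\theta_{st}$ in $\mathcal C$. Taking the trace produces the terms with $q^n/(1-q^n)$. Thus
\begin{equation}\label{wick}
T_b(u)\prod_{n\ge1}(1-q^n)=\no{\ e^{(\sigma/h_b)\,\mathcal C}\ \prod_{s=1}^rf_{c_sb}(u-w_s;p^s,\bar p^s)\ }.
\end{equation}
By \eqref{mixed} this is a closed formula whenever $b$ differs from every $c_s$. For $b=1$ and $c_s=3$ it is $A(u)$.

To identify $H$, note that
$$
\sum_{\ell(\la)=2}d_\la\,m_\la(p)\,m_\la(\bar p)
=\frac12\sum_{m,n\ge1}(p_mp_n-p_{m+n})(\bar p_m\bar p_n-\bar p_{m+n}).
$$
Up to order $u^{-2}$, the only non-scalar contractions in \eqref{A} come from the quartic term $(\sum_{s,n}p^s_n\bar p^s_n)^2/2u^2$. Let $A_0(u)$ be the eigenvalue of $A(u)$ in degree zero. Expanding, we find that in degree $N$
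$$
\frac{A(u)}{A_0(u)}=1-\frac{\al N}u+\frac{\al N(\al N-1)-H}{2u^2}+O(u^{-3}).
$$
On the other hand $\fa(u)/\omega(u)=1+O(u^{-3})$. Hence the eigenvalue of the left-hand side agrees with $Q_\bl(u-\al)/Q_\bl(u)$ up to order $u^{-2}$. This gives the eigenvalue of $H$. The eigenvalues \eqref{eig} are already distinct at $q=0$.

\subsection{Reduction of the proof}

Let $b_1\ne b_2$ be colours. Put $\ep_1=h_{b_1}$, $\ep_2=h_{b_2}$ and $\ep_3=-\ep_1-\ep_2$. For $m\in\ZZ$ put
\begin{equation}\label{um}
u_m=u+m\ep_2,\qquad v_m=u+(1-m)\ep_1,\qquad
G_m=\prod_{j=0}^{m-1}\omega(u_m+j\ep_3).
\end{equation}
For $m<0$ a product over $0\le j\le m-1$ means the inverse of the product over $m\le j\le-1$. Define $g_m$ by $g_0=1$ and $g_{m+1}=G_m\,g_m$. Note that $g_1=1$ and $v_{m+1}=u_m+m\ep_3$. Our \emph{bilinear identity} for a pair of series $t_1(u),t_2(u)$ is
\begin{equation}\label{bil}
\sum_{m\in\ZZ}(-1)^m\,q^{m(m-1)/2}\,g_m\ t_1(u_m)\,t_2(v_m)=0 .
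\end{equation}

Let $\bar\FF$ be the algebraic closure of $\FF$, and let $\tau$ be a root of $q$ of some finite order. Call a series in $\bar\FF(u)[[\tau]]$ \emph{$b$-regular} if it has the following three properties.
\begin{itemize}
\item Its value at $u=\infty$ is $\sum_\nu q^{|\nu|}$.
\item All poles of its coefficients lie in the disjoint cosets $w_s+\Gamma$.
\item If $c_s\ne b$ and $e$ is the third colour, the poles in $w_s+\Gamma$ are simple and lie among the points $w_s-l\,h_e$ with $l\ge0$.
\end{itemize}

\begin{proposition}\label{P1}
For $b_1\ne b_2$ the operators $T_{b_1}(u)$ and $T_{b_2}(v)$ commute. The pair $T_{b_1},T_{b_2}$ satisfies \eqref{bil}.
\end{proposition}

\begin{proposition}\label{P2}
Let $Q$ be a monic polynomial with roots in $\bar\FF[[\tau]]$.

{\rm(i)} The pair $\chi_{b_1}(Q;u),\chi_{b_2}(Q;u)$ satisfies \eqref{bil}.

{\rm(ii)} If the roots form an admissible solution, then $\chi_b(Q;u)$ is $b$-regular for every $b$.
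\end{proposition}

These propositions are proved in Section 3. They are linked by the next lemma.

\begin{lemma}\label{rigid}
For each $\bl$, the identity \eqref{bil} has at most one solution such that, for $i=1,2$, the series $t_i$ is $b_i$-regular and is congruent modulo $\tau$ to $y_i(u)=Q^0_\bl(u+\ep_i)/Q^0_\bl(u)$.
\end{lemma}

\begin{proof}
Suppose that two solutions agree modulo $\tau^j$. Write the differences of their coefficients of $\tau^j$ as $y_1F_1$ and $y_2F_2$. The rational functions $F_1,F_2$ vanish at infinity and have poles only in the cosets $w_s+\Gamma$. Only the terms $m=0,1$ of \eqref{bil} contribute to the difference at this order. Since $y_1(u)\,y_2(u+\ep_1)=y_1(u+\ep_2)\,y_2(u)$, we get
\begin{equation}\label{lin}
F_1(u+\ep_2)-F_1(u)=F_2(u+\ep_1)-F_2(u).
\end{equation}

Fix $s$. By symmetry we may assume that $c_s\ne b_1$. Let $e$ be the third colour. The factor of $y_1$ coming from $\la^s$ telescopes to
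$$
\prod_{l\ge0}\frac{u-w_s+l\,h_e+n_l\,\ep_1}{u-w_s+l\,h_e},
$$
where the $n_l$ are the lengths of the rows, or of the columns, of $\la^s$. So the poles of $F_1$ in $w_s+\Gamma$ are simple and lie among the points $w_s-l\,h_e-n_l\,\ep_1$. There is at most one of them on each line $x+\ZZ\ep_1$.

Let $\rho(x)$ be the sum of the residues of $F_1$ on this line. By \eqref{lin} we have $\rho(x+\ep_2)=\rho(x)$. As $F_1$ has finitely many poles, $\rho=0$. Hence $F_1$ has no poles in $w_s+\Gamma$. By \eqref{lin} neither has $F_2$. This holds for every $s$, so $F_1=F_2=0$.
\end{proof}

We now prove Theorem \ref{T2}. At $q=0$ the operator $T_b(u)$ is the vacuum matrix element of $R_1\cdots R_r$ in $W$. Each $R_s$ preserves the total degree. So $T_b(u)$ can only decrease the sum of the degrees of the factors $s,\ldots,r$, and the part which changes no degrees is the tensor product of the operators \eqref{f}. Hence at $q=0$ all three transfer matrices are triangular in the basis $\bigotimes_sP^{c_s}_{\la^s}$. Their diagonal entries are $Q^0_\bl(u+h_b)/Q^0_\bl(u)$.

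Choose an integer $u_0$ at which these entries are distinct for each $b$. Then $T_1(u_0)$ is diagonalizable over $\FF[[q]]$ and has simple spectrum. By Proposition \ref{P1}, the operators $T_2(u)$ and $T_3(u)$ are diagonal in its eigenbasis. So is $T_1(u)$, since it commutes with $T_2(u_0)$.

The eigenvalues of $T_b(u)$ are $b$-regular, by \eqref{mixed} and the properties stated after \eqref{f}. They satisfy \eqref{bil} by Proposition \ref{P1}. By Proposition \ref{P2} and Lemma \ref{rigid} they equal $\chi_b(Q_\bl;u)$.

Finally, take any admissible solution, and let $Q$ be its monic polynomial. By Puiseux's theorem and Lemma \ref{roots}(ii), its roots lie in $\bar\FF[[\tau]]$ for some $\tau$. Let $Q^0$ be its reduction modulo $\tau$. By Proposition \ref{P2}(ii), each ratio $Q^0(u+h_b)/Q^0(u)$ has only the poles allowed by $b$-regularity. In particular $Q^0$ has no roots outside the cosets $w_s+\Gamma$.

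For $(i,j)\in\ZZ^2$ let $\mu(i,j)$ be the multiplicity of the root $w_s-\gamma_{c_s}(i,j)$ of $Q^0$. The two colours $b\ne c_s$ give
$$
\mu(i,j)\le\mu(i,j-1)+[\,j=1,\ i\ge1\,],\qquad
\mu(i,j)\le\mu(i-1,j)+[\,i=1,\ j\ge1\,],
$$
where a bracket is $1$ if its condition holds and $0$ otherwise. Since $\mu$ has finite support, it is the indicator function of a Young diagram. Thus $Q^0=Q^0_\bl$ for some $\bl$.

Lemma \ref{rigid} now gives $\chi_1(Q;u)=\chi_1(Q_\bl;u)$. If $Q-Q_\bl$ had a non-zero leading term $\tau^jD(u)$, then $D/Q^0$ would be invariant under $u\mapsto u+h_1$. This is impossible because $\deg D<N$. So $Q=Q_\bl$.

\section{Bilinear identities}

\subsection{Chains}

A \emph{chain} is an ordered tensor product of spaces $\La_c$, with a scalar $a_0^s$ attached to each factor. Put $J^s_n=h_{c_s}a^s_n$ and $J_n=\sum_sJ^s_n$, and define
$$
M=\sum_s\frac{h_{c_s}}6\sum_{l+m+n=0}\no{a^s_la^s_ma^s_n}
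+\frac12\sum_{s<t}\ \sum_{n\in\ZZ}n\,J^s_{-n}J^t_n .
$$
An \emph{intertwiner} between two chains is a linear map which commutes with all $J_n$ for $n\ne0$, and commutes with $M$ up to an additive scalar. An intertwiner applied to consecutive factors of a longer chain is again an intertwiner, with the same scalar. Chains differing only in the order of their factors are identified as vector spaces.

Consider a chain of two factors, of colours $c,b$, with modes $\phi_n,\xi_n$. The two families
$$
\eta_n=\frac{h_c\phi_n+h_b\xi_n}{h_c+h_b},\qquad \varphi_n=\phi_n-\xi_n
$$
commute with each other, and the space is the tensor product of their Fock spaces. A map commuting with the $J_n$ for $n\ne0$ therefore acts on the $\varphi$-factor only. Substitution gives
\begin{equation}\label{two}
M=\frac{h_c+h_b}6\sum\no{\eta_l\eta_m\eta_n}
+\frac{h_ch_b}{h_c+h_b}\sum_{n\in\ZZ}\eta_{-n}L^+_n
+\frac{h_ch_b(h_b-h_c)}{6(h_c+h_b)^2}\sum\no{\varphi_l\varphi_m\varphi_n}.
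\end{equation}
Here the cubic sums are over $l+m+n=0$, and
$$
L^\pm_n=\frac12\sum_{m\in\ZZ}\no{\varphi_m\varphi_{n-m}}\ \mp\ \frac{h_c+h_b}2\,n\,\varphi_n .
$$
Reversing the order of the two factors replaces $L^+_n$ by $L^-_n$. Let $M_0$ be the sum of the last term of \eqref{two} and the term with $\eta_0L^+_0$.

\subsection{Free fermions}\label{ferm}

Suppose that $c\ne b$, and let $e$ be the third colour. The modes $\beta_n=\varphi_n/h_e$ satisfy $[\beta_m,\beta_n]=m\,\delta_{m+n,0}$. Put $z=\beta_0$. We use the boson--fermion correspondence \cite{KR}. It identifies the Schur function $S_\la$ of $\beta_{-1},\beta_{-2},\ldots$ with the semi-infinite wedge having the indices
$$
k_i=z+\la_i-i+\tfrac12,\qquad i=1,2,\ldots .
$$
Let $\psi_k$ and $\psi_k^*$ insert and remove the index $k$, and put $E_{jk}=\psi_j\psi_k^*$. For $n\ne0$ we have
$$
\beta_n=\sum_kE_{k-n,k},\qquad
\frac12\sum_m\no{\beta_m\beta_{n-m}}=\sum_k\Bigl(k-\frac n2\Bigr)E_{k-n,k}.
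$$
Consequently
\begin{equation}\label{L}
L^+_n=h_e^2\sum_kk\,E_{k-n,k},\qquad L^-_n=h_e^2\sum_k(k-n)\,E_{k-n,k}.
\end{equation}
The operators $L_0^\pm/h_e^2$ and $\frac16\sum\no{\beta_l\beta_m\beta_n}$ act on $S_\la$ by the scalars
$$
\frac{z^2}2+|\la|\qquad\text{and}\qquad\frac{z^3}6+\sum_{(i,j)\in\la}(z+j-i).
$$
Hence $M_0$ is diagonal on wedges, and $[M_0,E_{jk}]=(\pi(j)-\pi(k))E_{jk}$ for a polynomial $\pi$ independent of $z$. Its degree is exactly two, because $h_b\ne h_c$.

If $z\in\frac12+\ZZ$, the indices are integers. Then $\Psi=\psi_0$ maps our chain to the chain with the same $\eta_0$ and with $z+1$ in place of $z$. By \eqref{L} it commutes with $L_n^+$ for $n\ne0$. It also commutes with the $E_{jk}$ for $j,k\ne0$, and these operators connect all the wedges on which $\Psi$ is non-zero. So it commutes with $M_0$ up to a scalar. Thus $\Psi$ is an intertwiner.

\begin{lemma}\label{unique}
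If $z\notin\frac12+\ZZ$, every intertwiner of the chain with itself is a scalar. If $z\in\frac12+\ZZ$, every intertwiner with the same source and target as $\Psi$ is a multiple of $\Psi$.
\end{lemma}

\begin{proof}
Let $Y$ be such an intertwiner. Take matrix elements of \eqref{two} in the $\eta$-factor. They show that $Y$ commutes with $L_n^+$ for $n\ne0$, and with $M_0$ up to a scalar. Taking repeated commutators with $M_0$, we see that $Y$ commutes with
$$
\sum_k\bigl(\pi(k-n)-\pi(k)\bigr)^l\,k\,E_{k-n,k}\qquad\text{for all } l\ge0 .
$$
The values $\pi(k-n)-\pi(k)$ are distinct, and only finitely many $k$ contribute to any matrix entry. So $Y$ commutes with each $E_{jk}$ where $j\ne k$ and $k\ne0$.

It then commutes with $E_{jj}-E_{kk}$ for $j,k\ne0$. Hence it does not change the non-zero indices of a wedge. So $Y$ is diagonal in the first case, and is $\Psi$ times a diagonal operator in the second. Commutation with the $E_{jk}$ forces the relevant diagonal entries to be equal.
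\end{proof}

\subsection{The $R$-matrix}\label{Rm}

Now let $c,b$ be any colours. Take $\phi_0=w-h_c/2$ and $\xi_0=u+h_b/2$, where $u-w$ is transcendental over $\QQ(\al)$.

\begin{lemma}\label{R}
The operator $R=\no{f_{cb}(u-w;\phi-\xi)}$ is an invertible intertwiner from $\La_c\otimes\La_b$ to the reversed chain, with additive scalar zero. For $c\ne b$ the formula \eqref{mixed} holds; in particular $f_{cb}=f_{bc}$.
\end{lemma}

\begin{proof}
We first construct a degree-preserving intertwiner $R=\no{f(\varphi)}$ which fixes the vacuum, and then identify its symbol.

For $c\ne b$ we follow \cite{P} and take for $f$ the right-hand side of \eqref{mixed}, at the point $u-w$. Here $(u-w)/h_e=\frac12-z$. By \eqref{NS} with $\al=1$, the operator $R$ multiplies $S_\la$ by $\prod_ik_i/(z-i+\frac12)$. So it commutes with $M_0$, and $R\,E_{jk}=(j/k)\,E_{jk}R$. By \eqref{L} we get $R\,L^+_n=L^-_nR$, as required.

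For $c=b$ we take the reflection operator, as in \cite{MO}. The last term of \eqref{two} vanishes. After a common normalization, the $L_n^+$ and the $L_n^-$ give two representations of the Virasoro algebra with the same central charge and the same highest weight. The vector $L^\pm_{-\la_1}L^\pm_{-\la_2}\cdots1$ has leading term $\varphi_0^{\ell(\la)}\varphi_{-\la_1}\varphi_{-\la_2}\cdots1$ in $\varphi_0$. So these vectors form a basis, and both representations are the same Verma module. Let $R$ be the isomorphism between them which fixes the vacuum.

It remains to compute $Z=\no{f(\phi)}$, the vacuum matrix element of $R$ in the second factor. On any chain let $K$ be $M+\frac12\sum_{n\ge1}nJ_{-n}J_n$ minus its vacuum eigenvalue. Marking the two factors by superscripts, we have
\begin{equation}\label{RK}
R\,\Bigl(K^1+K^2+\sum_{n\ge1}nJ^1_{-n}J^2_n\Bigr)
=\Bigl(K^1+K^2+\sum_{n\ge1}nJ^2_{-n}J^1_n\Bigr)R .
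\end{equation}
By \eqref{LB}, $K^1$ acts on $P^c_\la$ by $\sigma\sum_{\square\in\la}(w-\gamma_c(\square))$. Also $K^2J^2_{-1}1=\sigma(u+h_b)J^2_{-1}1$ and $J_1^2J^2_{-1}1=\sigma h_b$.

The vacuum matrix element of \eqref{RK} gives $[Z,K^1]=0$. Let $B$ be the matrix element of $R$ from $J^2_{-1}1$ to $1$ in the second factor. Since $R$ commutes with $J_{-1}$, we have $B=[J^1_{-1},Z]$. The corresponding matrix element of \eqref{RK} is
$$
[K^1,B]=\sigma(u+h_b)\,B+\sigma h_b\,ZJ^1_{-1}.
$$
Assume by induction that $ZP^c_\mu=Z_\mu P^c_\mu$, and apply this relation to $P^c_\mu$. The terms $P_\la^c$ of the Pieri rule lie in distinct eigenspaces of $K^1$. Separating them, for $\la=\mu\cup\square$ and $x=w-\gamma_c(\square)$ we obtain
$$
(u-x)\,ZP^c_\la=(u-x+h_b)\,Z_\mu P_\la^c .
$$
Thus $Z$ is the operator \eqref{f} at the point $u-w$, and $f=f_{cb}$.
\end{proof}

The vacuum matrix element of $R$ in the \emph{first} factor is $\no{f_{bc}(u-w;-\xi)}$. Put $\omega(v)=(v-w+h_c)/(v-w)$. By the third fact of Subsection \ref{jack}, for $e\ne b$ and $m\ge0$ this matrix element acts by
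\begin{equation}\label{row}
S_{(m)}[p/h_e]\ \mapsto\ \prod_{j=0}^{m-1}\omega(u+jh_e)\cdot S_{(m)}[p/h_e].
\end{equation}

\subsection{Exchange relations}

Let $W(u,v)$ be the chain $\La_{b_1}\otimes\La_{b_2}$ with the zero modes $u+\ep_1/2$ and $v+\ep_2/2$. We need two intertwiners $X:W\to W'$, each accompanied by a scalar $G$.

(a) Let $u,v$ be independent. Let $W=W(u,v)$ and let $W'$ be the reversed chain. Take for $X$ the intertwiner of Lemma \ref{R}, and put $G=1$.

(b) Let $W_m=W(u_m,v_m)$ in the notation \eqref{um}. Here $\eta_0$ does not depend on $m$, and $z=\frac12-m$. So the vacuum of $W_m$ has the indices $k\le-m$. Take $X=\Psi:W_{m+1}\to W_m$ and $G=G_m$. The map $\Psi$ raises the degree by $m$. For $m\ge0$ it sends the vacuum to the Schur function $S_{(m)}$ of the $\beta_{-n}$. For $m<0$ it sends $S_{(1^{-m})}$ to plus or minus the vacuum.

Let $R_W:V\otimes W\to W\otimes V$ be the intertwiner that moves $W$ past all factors of $V$ by the operators of Lemma \ref{R}. The factors of $V$ are given the zero modes $w_s-h_{c_s}/2$.

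\begin{lemma}\label{exch}
In both cases $R_{W'}X=G\,XR_W$.
\end{lemma}

\begin{proof}
The scalar $G$ is multiplicative over the factors of $V$. So we may assume that $V=\La_c$, with a single parameter $w$. The difference $\Delta=R_{W'}X-G\,XR_W$ is an intertwiner whose entries are rational in $w$ and regular at infinity. Suppose that it is non-zero, and expand
$$
\Delta=\Delta_0\,w^{-k}+\Delta_1\,w^{-k-1}+\cdots,\qquad\Delta_0\ne0 .
$$

Apart from a scalar common to both chains, $M$ depends on $w$ only through the term $\sigma w\deg_V$. Hence $\Delta_0$ commutes with $\deg_V$. It also commutes with $J_n^V+J_n^W$ for $n\ne0$, and therefore with the two summands separately. So $\Delta_0=1\otimes Y$.

Now take the vacuum matrix element in $V$ of the next order of the intertwining relation. The terms with $\Delta_1$ and the terms $J^V_{-n}J^W_n$ drop out. What remains says that $Y:W\to W'$ is an intertwiner. By Lemma \ref{unique}, $Y$ is a non-zero multiple of $X$.

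Let $Z_W$ be the vacuum matrix element of $R_W$ in $V$. Then $Y$ is the coefficient of $w^{-k}$ in $Z_{W'}X-G\,XZ_W$. We reach a contradiction by finding a matrix element which vanishes for the latter operator but not for $X$. In case (a), take the element from the vacuum to the vacuum.

In case (b), note that $V$ meets the first factor of $W$ before the second. So $Z_W$ is the tensor product of the two separate vacuum matrix elements, plus terms which move degree from the first factor to the second.

Let $m\ge0$. The component of $\Psi1$ of degree zero in the second factor is the non-zero vector $S_{(m)}[p/\ep_3]\otimes1$. By \eqref{row}, the same component of $Z_{W_m}\Psi1$ is $G_m$ times this vector. Since $Z_{W_{m+1}}1=1$, we have the required matrix element.

Let $m<0$, and put $l=-m$. Take $y=1\otimes S_{(l)}[p/\ep_3]\in W_{m+1}$. By \eqref{row} and the equality $v_{m+1}=u_m+m\ep_3$, it is an eigenvector of $Z_{W_{m+1}}$ with eigenvalue $G_m^{-1}$. The vector $\Psi y$ has degree zero. Hence $(Z_{W_m}\Psi-G_m\Psi Z_{W_{m+1}})\,y=0$. Finally, up to sign $\Psi y$ is obtained by applying $S_{(1^l)}(\beta_1,\beta_2,\ldots)$ to $y$. This gives
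$$
\pm\sum_{|\rho|=l}z_\rho^{-1}\,(-\ep_1/\ep_3)^{\ell(\rho)}=\pm\,(-\ep_1/\ep_3)_l\,/\,l!\ \ne\ 0 .
\qedhere
$$
\end{proof}

We can now prove Proposition \ref{P1}. Operators $R$ acting on disjoint pairs of spaces commute. So for $W=W(u,v)$
$$
\tr_W\bigl(q^{\deg_W}R_W\bigr)=T_{b_2}(v)\,T_{b_1}(u).
$$
In case (a) the map $X$ is invertible and preserves the degree. Lemma \ref{exch} then shows that $T_{b_1}(u)$ and $T_{b_2}(v)$ commute.

In case (b), the relations $\psi_0^2=0$ and $\psi_0\psi_0^*+\psi_0^*\psi_0=1$ show that the complex
$$
\cdots\to W_{m+1}\xrightarrow{\ \Psi\ }W_m\xrightarrow{\ \Psi\ }W_{m-1}\to\cdots
$$
is exact. Its differential preserves the grading $m(m-1)/2+\deg$, and each graded piece of the complex is finite-dimensional. By Lemma \ref{exch} the operators $g_mR_{W_m}$ commute with the differential. So the alternating sum of their graded traces vanishes. This is \eqref{bil}.

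\subsection{Moving a row}

We prove Proposition \ref{P2}(i) by a sign-reversing pairing. The sums in \eqref{chi} are unchanged by transposing $\nu$, so we may draw all rows in the direction $\ep_3$. The left-hand side of \eqref{bil} is then a sum over triples $(m,\nu,\kappa)$. The box $(i,j)$ of $\nu$ contributes $q\,\fa$ at the point $u_m+(i-1)\ep_2+(j-1)\ep_3$. The box $(i,j)$ of $\kappa$ contributes $q\,\fa$ at $v_m+(i-1)\ep_1+(j-1)\ep_3$. The remaining factor is
\begin{equation}\label{pref}
(-1)^m\,q^{m(m-1)/2}\,g_m\ \frac{Q(u_m+\ep_1)}{Q(u_m)}\ \frac{Q(v_m+\ep_2)}{Q(v_m)} .
\end{equation}

The map
$$
(m,\nu,\kappa)\ \mapsto\ \bigl(m+1,\ (\nu_2,\nu_3,\ldots),\ (\nu_1-m,\kappa_1,\kappa_2,\ldots)\bigr)
$$
is a bijection from the triples with $\nu_1-m\ge\kappa_1$ onto all the other triples. Every row except the moved one keeps its points. The moved row occupied the points $u_m+j\ep_3$ with $0\le j<\nu_1$. It now occupies those with $m\le j<\nu_1$. Put
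$$
\mathcal Y(v)=\frac{Q(v+\ep_1)\,Q(v+\ep_2)}{Q(v)\,Q(v+\ep_1+\ep_2)},
\qquad\text{so that}\qquad
\fa(v)=\omega(v)\,\frac{\mathcal Y(v+\ep_3)}{\mathcal Y(v)} .
$$
Under the map, the contribution of the boxes is divided by $q^m\,G_m\,\mathcal Y(v_{m+1})/\mathcal Y(u_m)$. The factor \eqref{pref} is multiplied by the negative of this quantity. So the two terms cancel.

\subsection{Cancellations}

It remains to prove Proposition \ref{P2}(ii). Write $\gamma=\gamma_b(\square)$, and let $X_\nu(u)$ be the term of $\chi_b(Q;u)$ indexed by $\nu$. Adding boxes one at a time, one checks that
\begin{equation}\label{term}
X_\nu(u)=q^{|\nu|}\prod_{\square\in\nu}\omega(u+\gamma)
\prod_{\square\ \mathrm{addable}}\frac{Q(u+\gamma+h_b)}{Q(u+\gamma)}
\prod_{\square\ \mathrm{removable}}\frac{Q(u+\gamma-h_b)}{Q(u+\gamma)} .
\end{equation}
Its value at infinity is $q^{|\nu|}$. For $c_s\ne b$, the factors of $\prod\omega(u+\gamma)$ containing $w_s$ telescope in the direction $h_{c_s}$. So this product has only the poles allowed by $b$-regularity. We must show that the poles coming from $Q$ cancel.

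Fix $y_0\in\bar\FF$, lying in no coset $w_s+\Gamma$ with $c_s=b$. Put $\delta=1$ if a pole is allowed at $y_0$, and $\delta=0$ otherwise. We have to prove that $(u-y_0)^\delta\chi_b$ belongs to the ring $\mathcal B=\bar\FF[[u-y_0,\tau]]$.

There are finitely many pairs, consisting of a root $x_i$ and a box of the quadrant, such that $x_i-\gamma\equiv y_0$ modulo $\tau$. Let $F(u)$ be the product of $u+\gamma-x_i$ over these pairs. By \eqref{term},
$$
F(u)\,(u-y_0)^\delta X_\nu(u)\in q^{|\nu|}\,\mathcal B .
$$
The ring $\mathcal B$ is factorial, and its ideals are closed. So it suffices to do the following for each root $y$ of $F$: split the partitions into finite classes, such that the sum of $(u-y_0)^\delta X_\nu$ over each class is regular at $u=y$.

Let $\Sigma$ be the set of boxes with $Q(y+\gamma)=0$. By admissibility, no two boxes of $\Sigma$ share a side. Put two partitions in the same class if they agree outside $\Sigma$. Whether a box is addable or removable, as opposed to neither, depends only on its four side neighbours. So the set $\Sigma'$ of addable or removable boxes in $\Sigma$ is the same throughout a class. The presence or absence of any other box of $\Sigma$ is forced by its neighbours.

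A class therefore consists of a smallest partition $\nu_0$ together with an arbitrary subset of $\Sigma'$. The sum over the class is
$$
(u-y_0)^\delta\,X_{\nu_0}(u)\prod_{\square\in\Sigma'}\bigl(1+q\,\fa(u+\gamma)\bigr).
$$
The roots of $Q$ are simple. So by \eqref{term}, the function $(u-y_0)^\delta X_{\nu_0}$ has a pole of order at most $|\Sigma'|$ at $y$. Each of the $|\Sigma'|$ remaining factors vanishes at $y$, by the Bethe equations. Hence the sum is regular there. This proves Proposition \ref{P2}, and with it Theorems \ref{T1} and \ref{T2}.

\end{document}
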